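\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bfu}{\boldsymbol{u}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The Canny-Emiris formula beyond admissible subdivisions}
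\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the sparse resultant with the Canny-Emiris quotient of determinants, for every tight mixed subdivision and every row content function. The logarithm of their ratio is a sum over certain closed walks in a finite graph, and so the Canny-Emiris formula holds when there are no such walks. This hypothesis is strictly weaker than the admissibility condition of D'Andrea, Jeronimo and Sombra, and in fixed dimension it can be tested in time polynomial in the size of the matrix.

We also show that the formula cannot be made unconditional by changing the row content function, or by changing the minor in the denominator. Deciding whether it holds is PSPACE-complete, already in two variables.
\end{abstract}

\maketitle

\section{Introduction}

Macaulay showed in \cite{Mac} that the resultant of $n+1$ forms in $n+1$ variables is the determinant of a Sylvester-type matrix divided by a principal minor. For Laurent polynomials with prescribed supports, Canny and Emiris built a matrix of the same kind from a mixed subdivision given by affine liftings of the Newton polytopes. They conjectured that, for suitable liftings, the analogous quotient is the sparse resultant \cite{CE93,CE00}. The construction for piecewise affine liftings is due to Sturmfels \cite{Stu}.

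D'Andrea obtained quotient formulae by a different, recursive method \cite{DAn}, which Emiris and Konaxis realized by a single lifting in the generalized unmixed case \cite{EK}. The conjecture was proved by D'Andrea, Jeronimo and Sombra \cite[Theorem 1.3]{DJS}. Their theorem applies to the \emph{admissible} subdivisions, which arise by lifting the polytopes one after another. Further admissible families are given in \cite{ChE}, and admissibility is still the hypothesis in the recent survey \cite{CEK}. Some hypothesis is needed \cite[Example 5.16]{DJS}, and the introduction of \cite{DJS} asks both for a larger class of subdivisions and for a fast way of testing the hypothesis.

Here we compute the discrepancy between the two sides of the formula without assuming admissibility. This gives a larger class together with such a test. We then show that the natural unconditional versions of the formula are false.

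\medskip
To state the results, let $M\simeq\Z^n$ be a lattice with $n\ge1$. For $i=0,\dots,n$ let $\cA_i\subset M$ be finite and nonempty, let $\bfu_i=(u_{i,a})_{a\in\cA_i}$ be variables, and set
\[
F_i=\sum_{a\in\cA_i}u_{i,a}\chi^a,\qquad \Delta_i=\conv(\cA_i).
\]
We assume that $\Delta=\sum_i\Delta_i$ has dimension $n$, and we write $\Res_\cA$ for the sparse resultant in the sense of \cite[Definition 3.1]{DJS}.

Let $\rho_i\colon\Delta_i\to\R$ be convex piecewise affine functions, each given by the lower envelope of a lifting of $\cA_i$. They induce a mixed subdivision $S(\rho)$ of $\Delta$, whose cells are sums $C=C_0+\dots+C_n$ of \emph{components} $C_i\subset\Delta_i$. We always assume that it is \emph{tight}, that is, $\sum_i\dim C_i=n$ for every $n$-cell. Let $\delta\in M_\R$ be \emph{generic}, in the sense that each point $b$ of
\[
\cB=(\Delta+\delta)\cap M
\]
is interior to a translated $n$-cell $C+\delta$. Denote by $V(b)$ the nonempty set of indices $i$ such that $C_i$ is a point, and by $a_i(b)\in\cA_i$ that point. We call $b$ \emph{mixed} if $\#V(b)=1$, and \emph{nonmixed} otherwise.

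A \emph{row content function} is a choice of an index $\sigma(b)\in V(b)$ for each $b\in\cB$. The \emph{standard} one, used in \cite{DJS}, is $\sigma(b)=\max V(b)$. The Canny-Emiris matrix $\cH$ has rows and columns indexed by $\cB$, and its row $b$ lists the coefficients of $\chi^{b-a_i(b)}F_i$ for $i=\sigma(b)$. Let $\cE$ be its principal submatrix on the nonmixed points. The \emph{Canny-Emiris formula} is the identity
\begin{equation}\label{eq:CE}
\Res_\cA=\pm\frac{\det\cH}{\det\cE}.
\end{equation}

The Koszul complex of the $F_i$ provides square matrices $\cH_0=\cH,\cH_1,\cH_2,\dots$, whose nonzero off-diagonal entries are the arcs of a finite directed graph. A closed walk $w$ in this graph has a length $\ell(w)$, a level $p(w)$ recording the matrix it comes from, and a weight $\wt(w)$, which is a signed Laurent monomial. Consider the closed walks that avoid the mixed points. Such a walk is \emph{pinned} if some polytope contributes the same point to all the cells that it visits, and its index is never chosen by $\sigma$ along the walk. It is \emph{loose} if it is not pinned and does not lie in any truncation of the Koszul complex that is still a complex and has no mixed points. See Definitions \ref{def:pair} and \ref{def:loose}.

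\begin{theorem}\label{thm:main}
For every tight mixed subdivision, every generic $\delta$ and every row content function,
\[
\frac{\det\cH}{\det\cE}=\pm\Res_\cA\cdot\exp\Big(\sum_{w\text{ loose}}(-1)^{p(w)}\,\frac{\wt(w)}{\ell(w)}\Big)
\]
in the ring of formal series defined in \S\ref{sec:walks}. In particular, \eqref{eq:CE} holds if there is no loose walk.
\end{theorem}

The next result shows that this contains the main theorem of \cite{DJS}, and that the new hypothesis is effective.

\begin{theorem}\label{thm:class}\leavevmode
\begin{enumerate}
\item If $S(\rho)$ is admissible and $\sigma$ is standard, then there is no loose walk. There are also nonadmissible subdivisions without loose walks.
\item Given $\cB$, $\sigma$ and the points $a_i(b)$, the existence of a loose walk can be decided with a number of operations polynomial in $2^n\#\cB$ and $\sum_i\#\cA_i$.
\item Suppose that $\sigma$ is standard and that, for each $i$, the point $a_i(b)$ is the same for all nonmixed $b$ with $i\in V(b)$, as happens for Macaulay's matrices. Then \eqref{eq:CE} holds if and only if there is no loose walk.
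\end{enumerate}
\end{theorem}

One would like to have a quotient formula for every tight mixed subdivision. There are two natural ways to look for one: to adapt the row content function to the subdivision, or to replace $\det\cE$ by another minor. The second works for affine liftings in the plane, but both fail in general.

\begin{theorem}\label{thm:plane}
Let $n=2$.
\begin{enumerate}
\item If the $\rho_i$ are affine and $\sigma$ is standard, then $\pm\Res_\cA$ is the quotient of $\det\cH$ by an explicit minor of $\cH$.
\item For three ternary forms of any common degree $d\ge2$, there are affine liftings such that \eqref{eq:CE} fails for every generic $\delta$ and every row content function.
\item There are data with $\sigma$ standard such that $\det\cH/\Res_\cA$ is not, up to sign, a minor of $\cH$.
\end{enumerate}
\end{theorem}

One might still hope for a polyhedral condition, in the style of admissibility, that is both necessary and sufficient. By the last result, no such condition has certificates that can be checked in polynomial time, unless $\mathrm{NP}=\mathrm{PSPACE}$.

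\begin{theorem}\label{thm:hard}
Let $n=2$ and let $\sigma$ be standard. Given the supports, rational liftings and a rational vector $\delta$, all written in binary, deciding whether \eqref{eq:CE} holds is $\mathrm{PSPACE}$-complete.
\end{theorem}

The families of supports in these negative results are essential and span the lattice, as in the original conjecture.

Our starting point is Cayley's expression of the resultant as the determinant of a complex \cite[Appendix A]{GKZ}. For translated Newton polytopes it is studied by D'Andrea and Jeronimo \cite{DJ} and by Groh \cite{Gro}, who uses tight mixed subdivisions to select nonsingular minors of all the differentials. For the homogeneous case see \cite{Cha,QT}, and for expansions of logarithms of resultants in traces see \cite{MS}. What we add is the comparison of the higher minors with $\det\cE$, through the two cancellations in \S\ref{sec:formula}. The lower bound in Theorem \ref{thm:hard} relies on a theorem of Fearnley and Jurdzi\'nski \cite{FJ}.

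The absence of loose walks is not a necessary condition in general, because their contributions can cancel (Example \ref{ex:squares}). We also leave open whether Theorem \ref{thm:plane}(1) extends to $n\ge3$.

In \S\ref{sec:koszul} we construct the matrices $\cH_p$ and their graph. Theorem \ref{thm:main} and the general assertions of Theorem \ref{thm:class} are proved in \S\ref{sec:formula}. In \S\ref{sec:plane} we turn to two variables, give the nonadmissible examples, and prove Theorems \ref{thm:plane} and \ref{thm:hard}.

\section{Mixed subdivisions and the Koszul complex}\label{sec:koszul}

\subsection{Monomial bases and links}

We recall some notions from \cite[\S2.1]{DJS}. Let $\phi_i\colon\Delta_i\to\R$, $i=0,\dots,n$, be convex piecewise affine functions. For a linear form $v$ on $M_\R$, let $\Gamma(\phi_i,v)$ be the set where $\phi_i+v$ is minimal. The cells of $S(\phi)$ are the sums $\sum_i\Gamma(\phi_i,v)$, and the summands are their components. An $n$-cell determines $v$, and we call $-v$ its \emph{gradient}. We write $S(\phi)\preceq S(\rho)$ if for each cell $C$ of $S(\rho)$ there is a cell $D$ of $S(\phi)$ with $C_i\subset D_i$ for all $i$.

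Since $S(\rho)$ is tight, each of its cells is the direct sum of its components. In particular, for $b\in\cB$ in the translated $n$-cell $C+\delta$ there is a unique decomposition $b-\delta=\sum_jx_j(b)$ with $x_j(b)\in C_j$, and $x_j(b)$ lies in the relative interior of $C_j$. For $I\subset\{0,\dots,n\}$ set $\Delta^I=\sum_{j\notin I}\Delta_j$ and, when $I\subset V(b)$, set $a_I(b)=\sum_{i\in I}a_i(b)$.

\begin{lemma}\label{lem:basis}
The map $b\mapsto b-a_I(b)$ is a bijection from $\{b\in\cB\mid I\subset V(b)\}$ onto $(\Delta^I+\delta)\cap M$.
\end{lemma}

\begin{proof}
The map clearly takes values in that set. Given $c\in(\Delta^I+\delta)\cap M$, choose $v$ such that $c-\delta$ lies in $B=\sum_{j\notin I}\Gamma(\rho_j,v)$, and a vertex $a_i\in\cA_i$ of $\Gamma(\rho_i,v)$ for each $i\in I$. Put $b=c+\sum_{i\in I}a_i$. By tightness, $B+\sum_{i\in I}a_i$ is a face of a cell of $S(\rho)$, and it contains $b-\delta$. As $\delta$ is generic, $B$ has dimension $n$ and $c-\delta$ is interior to it. Thus $\Gamma(\rho_i,v)=\{a_i\}$ for $i\in I$, and $b$ is a preimage of $c$. Every preimage arises in this way. Since $c-\delta$ is interior to an $n$-cell of the mixed subdivision of $\Delta^I$, the form $v$ is determined by $c$, and so is $b$.
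\end{proof}

Let $\xi_0,\dots,\xi_n$ be exterior variables and let $\xi_I$ be their product over $I$ in increasing order. Denote by $K_p$ the $\Q(\bfu_0,\dots,\bfu_n)$-vector space spanned by the $\chi^c\xi_I$ with $\#I=p$ and $c\in(\Delta^I+\delta)\cap M$. The Koszul differential $\partial$, with $\partial\xi_i=F_i$, maps $K_p$ to $K_{p-1}$. By Lemma \ref{lem:basis}, this complex has the basis
\[
[b,I]=\chi^{b-a_I(b)}\xi_I,\qquad b\in\cB,\quad I\subset V(b).
\]

A \emph{label} of \emph{index} $i$ is a pair $(i,a)$ with $a\in\cA_i$. Given $[b,I]$ and a label $(i,a)$ with $i\in I$, set $I'=I\setminus\{i\}$. There is a unique basis element $[b',I']$ with
\begin{equation}\label{eq:link}
b'-a_{I'}(b')=b-a_I(b)+a,
\end{equation}
and we call $[b,I]\to[b',I']$ a \emph{link} with label $(i,a)$. The links correspond to the nonzero entries $\pm u_{i,a}$ of $\partial$. Note that $b'=b$ if and only if $a=a_i(b)$.

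The following lemma extends \cite[Lemma 4.11]{DJS} to all the differentials.

\begin{lemma}\label{lem:slack}
Suppose that $S(\phi)\preceq S(\rho)$ and put $h(b,I)=\sum_{j\notin I}\phi_j(x_j(b))$. Consider a link $[b,I]\to[b',I']$ with label $(i,a)$, and let $D$ be the $n$-cell of $S(\phi)$ containing $b-\delta$. Then the \emph{slack}
\[
s=h(b,I)+\phi_i(a)-h(b',I')
\]
is nonnegative. It is zero if and only if $a\in D_i$, and in that case $b'-\delta\in D$.
\end{lemma}

\begin{proof}
Let $D'$ be the $n$-cell of $S(\phi)$ containing $b'-\delta$, and let $-v$ and $-v'$ be the gradients of $D$ and $D'$. Put $y_i=a$ and $y_j=x_j(b)$ for $j\notin I$. By \eqref{eq:link} we have $\sum_{j\notin I'}y_j=\sum_{j\notin I'}x_j(b')$. Hence, for every linear form $z$,
\[
s=\sum_{j\notin I'}\big((\phi_j+z)(y_j)-(\phi_j+z)(x_j(b'))\big).
\]
For $z=v'$ all the terms are nonnegative, because $x_j(b')\in D'_j$. If $a\in D_i$, then for $z=v$ all the terms are nonpositive, and so $s=0$.

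Conversely, let $s=0$, so that $y_j\in D_j'$ for $j\notin I'$. Let $C$ be the $n$-cell of $S(\rho)$ containing $b-\delta$. For $j\notin I$ the function $\phi_j+v$ is constant on $C_j$. So $v'-v$ attains its minimum on $C_j$ at the relative interior point $y_j$, and is therefore constant on $C_j$. As $\sum_{j\notin I}C_j$ has dimension $n$, we get $v'=v$. Hence $D'=D$ and $a\in D_i$.
\end{proof}

\subsection{Matrices and closed walks}\label{sec:walks}

Fix a row content function $\sigma$ and write $u_b=u_{i,a_i(b)}$ for $i=\sigma(b)$. A \emph{state} of \emph{level} $p$ is a pair $(b,J)$ with $b\in\cB$, $J\subset V(b)\setminus\{\sigma(b)\}$ and $\#J=p$. Mixed points occur only at level $0$.

Let $\cH_p$ be the square matrix, indexed by the states of level $p$, whose entry in row $(b,J)$ and column $(b',J')$ is the coefficient of $[b',J']$ in
\[
\partial\big(\chi^{b-a_{J\cup\{\sigma(b)\}}(b)}\,\xi_{\sigma(b)}\wedge\xi_J\big).
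\]
Then $\cH_0=\cH$, and the diagonal entry of $\cH_p$ at $(b,J)$ is $u_b$.

We draw an \emph{arc} $(b,J)\to(b',J')$ for each nonzero off-diagonal entry of these matrices. It comes from a link $[b,J\cup\{\sigma(b)\}]\to[b',J']$ with $b'\ne b$, whose label it inherits. Its \emph{weight} is the entry divided by $-u_b$. A \emph{closed walk} $w$ is a sequence of $\ell(w)\ge1$ consecutive arcs that ends at its starting state. States may be repeated, and the starting position is part of the data. Its weight $\wt(w)$ is the product of the weights of its arcs, $p(w)$ is the level of its states, and its \emph{points} are the first entries of these states.

For a family of functions $\phi$ we define the order of a Laurent monomial additively by $\ord_\phi(u_{i,a})=\phi_i(a)$.

\begin{lemma}\label{lem:walk}
Let $w$ be a closed walk.
\begin{enumerate}
\item If $S(\phi)\preceq S(\rho)$ and $\ord_\phi(\wt(w))=0$, then there is an $n$-cell $D$ of $S(\phi)$ such that the points of $w$ lie in $D+\delta$ and its labels $(i,a)$ satisfy $a\in D_i$.
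\item We have $\ord_\rho(\wt(w))\ge\eta\,\ell(w)$, with $\eta>0$ independent of $w$.
\item If $\sigma(b)\ne j$ at all the points of $w$, then no label of $w$ has index $j$, and $j$ belongs to all or to none of the sets $J$ along $w$.
\item If $\sigma$ is standard, then $J$ is constant along $w$, and an arc of $w$ leaving $b$ has a label $(\sigma(b),a)$ and weight $-u_{\sigma(b),a}/u_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $h(b,J)=h(b,J\cup\{\sigma(b)\})+\ord_\phi(u_b)$, the weight of an arc $(b,J)\to(b',J')$ with slack $s$ has order $s+h(b',J')-h(b,J)$. So the order of $\wt(w)$ is the sum of the slacks, and (1) follows from Lemma \ref{lem:slack}. For $\phi=\rho$ every arc has positive slack, as its label $(i,a)$ has $i\in V(b)$ and $a\ne a_i(b)$. There are finitely many arcs, which gives (2).

Along an arc whose label has index $i$ we have $J'=(J\cup\{\sigma(b)\})\setminus\{i\}$. In (3), the index $j$ never enters $J$. Since $w$ is closed it never leaves $J$, and so it is not the index of a label. In (4), the sum of the elements of $J$ increases by $\sigma(b)-i\ge0$ at each arc, and so $i=\sigma(b)$ throughout.
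\end{proof}

We work in the ring of formal sums of Laurent monomials in the $u_{i,a}$, with rational coefficients, that have finitely many terms with $\ord_\rho$ below any given bound. The \emph{initial part} of a nonzero series is the sum of its terms of least order. A series whose initial part is a single term is invertible, and $\exp$ is a bijection from the series with all terms of positive order onto those with initial part $1$.

Let $\Omega\subset\cB$ and let $\cL$ be a set of labels containing $(i,a_i(b))$ for all $b\in\Omega$ and $i\in V(b)$. A closed walk \emph{lies in} $(\Omega,\cL)$ if its points are in $\Omega$ and its labels are in $\cL$. Let $\cH_p(\Omega,\cL)$ be the principal submatrix of $\cH_p$ on the states with $b\in\Omega$, with $u_{i,a}$ set to zero for $(i,a)\notin\cL$. Dividing each row by its diagonal entry turns it into $1-T$, where $T$ is the matrix of weights. By Lemma \ref{lem:walk}(2) we may put $t=1$ in the identity $\det(1-tT)=\exp(-\sum_{\ell\ge1}t^\ell\operatorname{tr}(T^\ell)/\ell)$. This gives
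\begin{equation}\label{eq:det}
\det\cH_p(\Omega,\cL)=\Big(\prod_{(b,J)}u_b\Big)\exp\Big(-\sum_w\frac{\wt(w)}{\ell(w)}\Big),
\end{equation}
where $(b,J)$ runs over the states of this matrix and $w$ over the closed walks of level $p$ lying in $(\Omega,\cL)$. In particular, all these matrices are nonsingular.

\section{The quotient formula}\label{sec:formula}

\subsection{Truncations of the Koszul complex}

\begin{definition}\label{def:pair}
A \emph{Koszul pair} $(\Omega,\cL)$ consists of a subset $\Omega\subset\cB$ and a set of labels $\cL$ such that
\begin{enumerate}
\item $(i,a_i(b))\in\cL$ for all $b\in\Omega$ and $i\in V(b)$,
\item if $[b,I]\to[b',I']\to[b'',I'']$ are links with labels in $\cL$ and $b,b''\in\Omega$, then $b'\in\Omega$.
\end{enumerate}
It is \emph{nonmixed} if $\Omega$ contains no mixed point.
\end{definition}

The componentwise intersection of Koszul pairs is a Koszul pair. The \emph{full} pair consists of $\cB$ and all the labels. For a Koszul pair set
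\[
\tau(\Omega,\cL)=\prod_{p\ge0}\det\cH_p(\Omega,\cL)^{(-1)^p}.
\]

\begin{proposition}\label{prop:torsion}
The rational function $\tau(\Omega,\cL)$ does not depend on $\sigma$. It equals $1$ for a nonmixed pair, and $\pm\Res_\cA$ for the full pair.
\end{proposition}

The last assertion is Cayley's formula, compare \cite{DJ,Gro}. We include its short deduction from \cite{DJS}, in order to have it for all our data and with the exact constant. The device of letting each polynomial come first in turn goes back to Macaulay, and is also used in \cite[\S7]{CE00}.

\begin{proof}
Set to zero the variables with labels outside $\cL$, and keep the rows and columns of $\partial$ indexed by the $[b,I]$ with $b\in\Omega$. By Definition \ref{def:pair}(2), the result is still a complex. Its basis in degree $p$ splits into the elements with $\sigma(b)\in I$, which give the rows of $\cH_{p-1}(\Omega,\cL)$ up to sign, and those with $\sigma(b)\notin I$, which give the columns of $\cH_p(\Omega,\cL)$. These matrices are nonsingular. So the complex is exact, and $\tau(\Omega,\cL)$ is the alternating product of minors that computes its determinant. Up to sign, such a product does not depend on the choice of the minors \cite[Appendix A, Theorem 14]{GKZ}.

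The sum of $(-1)^{\#J}$ over $J\subset V(b)\setminus\{\sigma(b)\}$ is $1$ if $b$ is mixed and $0$ otherwise. By \eqref{eq:det}, the initial part of $\tau(\Omega,\cL)$ is therefore the product of the $u_b$ over the mixed points of $\Omega$. Hence the sign is independent of $\sigma$ too.

Now fix $j$. Reorder the supports so that $\cA_j$ comes first, and compute $\tau$ with the standard row content function for this order. Then $\sigma(b)\ne j$ at every nonmixed point. By Lemma \ref{lem:walk}(3) and \eqref{eq:det}, the determinant of $\cH_p(\Omega,\cL)$ does not involve $\bfu_j$ when $p\ge1$, and the same holds for $p=0$ if the pair is nonmixed. As $j$ is arbitrary, $\tau$ is constant for a nonmixed pair, and its initial part is $1$.

For the full pair, \cite[Corollary 4.19]{DJS} states that, for the standard row content function, $\det\cH/\Res_\cA$ does not involve the coefficients of the first polynomial. Thus $\tau/\Res_\cA$ involves no $\bfu_j$, and is constant. By \cite[Theorem 1.1]{DJS}, the initial part of $\Res_\cA$ is, up to sign, the product of the resultants of the families $(\cA_i\cap C_i)_i$ over the $n$-cells $C$ of $S(\rho)$. Each of these families contains a singleton, and so its resultant is a power of a variable up to sign \cite[Proposition 4.26]{DJS}. Hence the constant is $\pm1$.
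\end{proof}

From now on we choose the sign of $\Res_\cA$ so that it equals $\tau$ for the full pair.

\subsection{Loose walks}

\begin{definition}\label{def:loose}
A closed walk is \emph{nonmixed} if all its points are nonmixed. It is \emph{pinned} by an index $j$ if $j\in V(b)\setminus\{\sigma(b)\}$ at each of its points $b$, and $a_j(b)$ is the same at all of them. It is \emph{loose} if it is nonmixed, is not pinned by any index, and does not lie in any nonmixed Koszul pair.
\end{definition}

A pinned walk is nonmixed. For a set $\cW$ of closed walks put
\[
Z(\cW)=\sum_{w\in\cW}(-1)^{p(w)}\,\frac{\wt(w)}{\ell(w)}.
\]

\begin{lemma}\label{lem:pinned}
There is an involution on the pinned walks that preserves their points, labels and weights, and changes their level by one.
\end{lemma}

\begin{proof}
The indices that pin a walk depend only on its points. Let $j$ be the least of them and let $\alpha$ be the common value of $a_j(b)$. By Lemma \ref{lem:walk}(3), no label has index $j$, and $j$ lies in all or in none of the sets $J$. Remove it from all of them in the first case, and add it to all of them in the second. Both sides of \eqref{eq:link} change by the same vector $\pm\alpha$, so we obtain a closed walk with the same points and labels.

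To compare the weights, suppose that $j$ is added, and write $\xi_J\wedge\xi_j=\varepsilon(J)\,\xi_{J\cup\{j\}}$. We have $\partial(y\wedge\xi_j)=\partial y\wedge\xi_j\pm F_j\,y$ for $y$ homogeneous. Hence the weight of an arc $(b,J)\to(b',J')$ is multiplied by $\varepsilon(J)\varepsilon(J')$. The product of these signs along a closed walk is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:torsion},
\[
\frac{\det\cH}{\Res_\cA\det\cE}=\frac1{\det\cE}\prod_{p\ge1}(\det\cH_p)^{(-1)^{p+1}}.
\]
The matrices on the right are indexed by all the states whose point is nonmixed. When we apply \eqref{eq:det} to them the diagonal factors cancel, and we obtain the exponential of $Z$ of the set of nonmixed closed walks. By Lemma \ref{lem:pinned} the pinned walks contribute zero, and so
\begin{equation}\label{eq:unpinned}
\frac{\det\cH}{\Res_\cA\det\cE}=\exp Z(\cW^*),
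\end{equation}
where $\cW^*$ is the set of nonmixed closed walks that are not pinned.

For a nonmixed Koszul pair, let $\cW^*(\Omega,\cL)$ be the set of walks in $\cW^*$ that lie in it. By \eqref{eq:det}, the equality $\tau(\Omega,\cL)=1$ says that $Z$ vanishes on the set of all closed walks lying in this pair. The involution preserves the pinned ones among them, and so $Z(\cW^*(\Omega,\cL))=0$. The sets $\cW^*(\Omega,\cL)$ form a finite family that is closed under intersection. By inclusion and exclusion, $Z$ vanishes on their union. The complement of this union in $\cW^*$ is the set of loose walks.
\end{proof}

Since the left side of \eqref{eq:unpinned} has initial part $1$, the formula \eqref{eq:CE} holds if and only if the sum over the loose walks, which equals $Z(\cW^*)$, is zero.

\begin{proof}[Proof of Theorem \ref{thm:class}(2) and (3)]
There are at most $2^n\#\cB$ states. Compute the strongly connected components of the graph induced on the states whose point is nonmixed. In each component that has an arc, consider a closed walk using all its arcs. Every closed walk in the component has its points and labels among those of this one. So the component contains a loose walk if and only if this one is loose. Whether it is pinned is read from its points. The smallest Koszul pair in which it lies is obtained by repeatedly adding the labels and points required by Definition \ref{def:pair}, and it remains to check whether a mixed point has been added. All these steps are polynomial in the numbers of states and links, which proves (2).

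For (3), let $\alpha_i$ be the common value of $a_i(b)$. By Lemma \ref{lem:walk}(4), a closed walk of positive level is pinned by any element of its set $J$. So loose walks have level $0$, and their arcs have weights $-u_{i,a}/u_{i,\alpha_i}$ with $a\ne\alpha_i$. No variable occurs both in a numerator and in a denominator. Hence the monomial of a loose walk determines its length, and thus its sign. The sum over the loose walks has no cancellation, and it vanishes only if it is empty.
\end{proof}

\subsection{Admissible subdivisions}

Let $\sigma$ be standard. According to \cite[Definition 4.22]{DJS}, $S(\rho)$ is \emph{admissible} if there are families $\theta_k=(\theta_{k,0},\dots,\theta_{k,n})$ of convex piecewise affine functions, with $\theta_{k,i}=0$ for $i\ge k$ and
\[
S(\theta_0)\preceq\dots\preceq S(\theta_n)\preceq S(\rho),
\]
such that for each $k$, every $n$-cell $D$ of $S(\theta_k)$ satisfies at least one of the following:
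\begin{itemize}
\item[(A)] the resultant of the family $(\cA_i\cap D_i)_i$ involves at most one of the sets of variables $\bfu_i$,
\item[(B)] every $b\in\cB\cap(D+\delta)$ with $\sigma(b)=k$ is mixed.
\end{itemize}
The degree of a sparse resultant in $\bfu_i$ is the mixed volume of the other $n$ polytopes. As shown in \cite[Proposition 4.26]{DJS} and its proof, (A) implies that either $D+\delta$ contains no mixed point or some $\cA_j\cap D_j$ is a singleton.

\begin{proposition}\label{prop:admissible}
If $S(\rho)$ is admissible, then there is no loose walk.
\end{proposition}

\begin{proof}
Suppose that $w$ is loose. We show by induction on $k$ that $\sigma(b)\ge k$ at all its points. This is trivial for $k=0$ and absurd for $k=n+1$.

Assume it for some $k\le n$. By Lemma \ref{lem:walk}(4), the weight of $w$ involves only $\bfu_k,\dots,\bfu_n$, and so its order for $\theta_k$ is zero. By Lemma \ref{lem:walk}(1), there is an $n$-cell $D$ of $S(\theta_k)$ such that $w$ lies in
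\[
\big(\cB\cap(D+\delta),\ \{(i,a)\mid a\in\cA_i\cap D_i\}\big).
\]
This is a Koszul pair by Lemma \ref{lem:slack}. As $w$ is loose, $D+\delta$ contains a mixed point.

Suppose that $\cA_j\cap D_j=\{\alpha\}$ for some $j$. Then $j\in V(b)$ and $a_j(b)=\alpha$ at each point of $w$. Moreover $\sigma(b)\ne j$, since otherwise the arc leaving $b$ would have the label $(j,a_j(b))$, which is impossible. So $w$ would be pinned. We conclude that (A) fails for $D$. Hence (B) holds, and $\sigma(b)\ne k$ along $w$.
\end{proof}

This proves the first assertion of Theorem \ref{thm:class}(1). The second follows from Examples \ref{ex:acyclic} and \ref{ex:squares} below.

\section{Resultants in two variables}\label{sec:plane}

Let $M=\Z^2$, with coordinates $x,y$. Now $\#V(b)\le2$, so there are only two levels, and each nonmixed point has exactly one state of level $1$. By Proposition \ref{prop:torsion},
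\begin{equation}\label{eq:plane}
\det\cH=\Res_\cA\cdot\det\cH_1.
\end{equation}
The polynomials $\det\cE$ and $\det\cH_1$ have the same initial part, and so \eqref{eq:CE} holds if and only if they are equal.

\subsection{Affine liftings}

Suppose that the $\rho_i$ are affine. There is one nonmixed cell $X_i$ for each $i$ with $\dim\Delta_i=2$. Its $i$-th component is $\Delta_i$ and, for $j\ne i$, its $j$-th component is the point of $\Delta_j$ where $\rho_j-\rho_i$ is minimal. In this subsection $\sigma$ is standard.

\begin{proof}[Proof of Theorem \ref{thm:plane}(1)]
The states of level $1$ have $J=\{0\}$ over $X_1$ and $X_2$, and $J=\{1\}$ over $X_0$. The rows of the latter have no entry in the columns of the former. So $\det\cH_1=\det P\det Q$, for the following two blocks.
\begin{itemize}
\item The rows of $P$ come from $\chi^cF_2$ for $c\in(\Delta_1+\delta)\cap M$ and from $\chi^cF_1$ for $c\in(\Delta_2+\delta)\cap M$. Its columns are certain points of $\Delta_1+\Delta_2+\delta$.
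\item The rows of $Q$ come from $\chi^cF_2$ for $c\in(\Delta_0+\delta)\cap M$. Its columns are the points $c+q_2$, where $q_2$ is the component of index $2$ of $X_0$.
\end{itemize}
Extend $\rho_0$ and $\rho_2$ affinely to the plane so that the linear part $\lambda$ of $\rho_0-\rho_2$ is nonzero. This is automatic by tightness if $\Delta_0$ and $\Delta_2$ are polygons, and otherwise it can be arranged. Let $q_0\in\cA_0$ minimize $\lambda$, and let $q_1\in\cA_1$ and $q_2\in\cA_2$ maximize it. This agrees with the previous meaning of $q_2$ when $X_0$ exists, and $q_0$ is the component of index $0$ of $X_2$ when that cell exists.

Translate the rows and columns of $P$ by $q_0$, and those of $Q$ by $q_1$. The resulting polynomials are rows of $\cH$. Indeed, the $\chi^{c+q_0}F_1$ are the rows of the points of $X_2+\delta$, and by Lemma \ref{lem:basis} every $\chi^cF_2$ with $c\in(\Delta_0+\Delta_1+\delta)\cap M$ is a row.

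Put $\kappa=\lambda(q_0+q_1+q_2+\delta)$. The translated rows of $P$ are supported where $\lambda\le\kappa$. The translated columns of $Q$ satisfy $\lambda>\kappa$, because $c-\delta$ is interior to $\Delta_0$. So the chosen rows and columns of $\cH$ form a block triangular matrix with determinant $\det P\det Q$. This is nonzero, and so no row or column is repeated. The statement follows from \eqref{eq:plane}.
\end{proof}

To recognize nonadmissible subdivisions we use the next observation.

\begin{lemma}\label{lem:nonadm}
Suppose that the three $\Delta_i$ are polygons, that $X_2+\delta$ contains a lattice point, and that $X_1$ and $X_2$ have different components of index $0$. Then $S(\rho)$ is not admissible.
\end{lemma}

\begin{proof}
Let $S(\theta_1)\preceq S(\rho)$ with $\theta_{1,1}=\theta_{1,2}=0$. For $i=1,2$, the $2$-cell of $S(\theta_1)$ containing $X_i$ has the component $\Delta_i$, and so its gradient is zero. Hence $X_1$ and $X_2$ lie in the same cell $D$, with $D_1=\Delta_1$, $D_2=\Delta_2$ and $\#(\cA_0\cap D_0)\ge2$. The three mixed volumes are positive, so (A) fails. The lattice points of $X_2+\delta$ violate (B).
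\end{proof}

\begin{example}\label{ex:acyclic}
Take any supports such that $\Delta_0$ is a polygon and
\[
\Delta_1=d_1\conv((0,0),(1,0),(2,1)),\qquad \Delta_2=d_2\conv((0,0),(0,1),(1,2)),
\]
with integers $d_1\ge1$ and $d_2\ge2$. Let $(\rho_0,\rho_1,\rho_2)$ be a small generic linear perturbation of $(x-y,\,2(x-y),\,0)$. The subdivision is tight by \cite[Proposition 2.8]{DJS}. The components of index $0$ of $X_1$ and $X_2$ respectively maximize and minimize $x-y$ on $\Delta_0$, and $\Delta_2$ contains a fundamental parallelogram of $M$. By Lemma \ref{lem:nonadm}, the subdivision is not admissible for any $\delta$.

On the other hand, $a_{\sigma(b)}(b)=(0,0)$ at every nonmixed point. By \eqref{eq:link} and Lemma \ref{lem:walk}(4), each arc of a nonmixed closed walk would increase the value of $x+y$ at $b-a_J(b)$. So there is no such walk, and \eqref{eq:CE} holds for every generic $\delta$.
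\end{example}

\begin{example}\label{ex:squares}
Let $\cA_i=\{0,\dots,d\}^2$ for all $i$, let $(\rho_0,\rho_1,\rho_2)=(x+y,\,0,\,2(x+y))$ and let $\delta=(-\frac12,-\frac12)$. The subdivision consists of nine squares, with $X_1=[0,d]^2$, $X_0=[d,2d]^2$ and $X_2=[2d,3d]^2$. It is not admissible, by Lemma \ref{lem:nonadm}. The matrix $\cE$ is block triangular, with the block $Q$ on $X_1$ and the block $P$ on $X_0\cup X_2$. Hence \eqref{eq:CE} holds for every $d\ge1$.

For $d=1$, the walk $(1,1)\to(2,2)\to(1,1)$ of level $0$ is not pinned. However, the data are symmetric in $x$ and $y$, and a link is determined by its source and its label. So the three points on the diagonal, with the labels on the diagonal, form a nonmixed Koszul pair. Every nonmixed closed walk lies in it, and there is no loose walk.

For $d=2$, the walk $(3,2)\to(4,4)\to(3,2)$ of level $0$ is not pinned either. Its labels $(1,(1,0))$ and $(2,(1,2))$ give the links
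\[
[(3,2),\{1,2\}]\longrightarrow[(2,0),\{2\}]\longrightarrow[(3,2),\emptyset],
\]
and the point $(2,0)$ is mixed. So this walk is loose, although \eqref{eq:CE} holds.
\end{example}

\subsection{Changing the rows or the minor}

\begin{proof}[Proof of Theorem \ref{thm:plane}(2)]
Let $T$ be the triangle with vertices $t_0=(0,0)$, $t_1=(d,0)$ and $t_2=(0,d)$, and let $\cA_i=T\cap M$ for all $i$. Let $\rho_i$ be a small generic linear perturbation of the $i$-th barycentric coordinate of $T$. Then $S(\rho)$ is tight, and $\rho_j-\rho_i$ is minimal at $t_i$. So the nonmixed cells are the corners $X_i=T+2t_i$ of $3T$.

Let $\delta$ be generic and let $\sigma$ be arbitrary. The set $U=(T+\delta)\cap M$ is nonempty because $d\ge2$, and it lies in the interior of $T+\delta$. The nonmixed points are the $c+2t_i$ with $c\in U$. Set to zero all the coefficients except those of the three vertices. It is enough to show that $\det\cE$ and $\det\cH_1$ become different.

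An arc of level $0$ now goes from $c+2t_i$ to a point $c+t_i+t_j$ with $j\ne i$. The interior of $T+t_i+t_j$ meets no corner, and so $\cE$ becomes diagonal.

Write $(c,i)$ for the state of level $1$ at $c+2t_i$. Its row is $\pm\partial(\chi^c\xi_I)$ with $I=\{0,1,2\}\setminus\{i\}$. Its column is $\chi^{c+t_i}\xi_k$, where $k$ is the index other than $i$ and $\sigma(c+2t_i)$. For $c'\in U$, an equality $c'+t_j=c+t_i$ forces $j=i$ and $c'=c$. Hence this column has exactly two nonzero entries, in the rows $(c,j)$ with $j\ne k$, and one of them is the diagonal entry.

Thus every state of level $1$ has exactly one incoming arc. The graph then has at least one simple cycle, and its simple cycles $\gamma$ are disjoint. So
\[
\det\cH_1=\det\cE\cdot\prod_\gamma(1-\wt(\gamma))
\]
after the specialization. Each $\wt(\gamma)$ is nonconstant by Lemma \ref{lem:walk}(2). The product is therefore not a unit in the ring of Laurent polynomials, and in particular it is not $1$.
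\end{proof}

In the two remaining constructions we check tightness as follows. It suffices to see that a cell with a two-dimensional component has points as its other components, and that no cell has three segments as components.

\begin{proof}[Proof of Theorem \ref{thm:plane}(3)]
Let $\delta=(\frac12,\frac12)$ and
\[
\cA_0=\{0,2\}\times\{0,1\},\quad \cA_1=\{0,\dots,60\}\times\{0\},\quad \cA_2=\{0,\dots,4\}\times\{0,1\}.
\]
Let $\rho_0=|x-2y|$. Let $\rho_1$ have the slopes $-8,-4,\frac32,4,8$ on five consecutive intervals of length $12$. Let $\rho_2$ be a function of $x$ with the slopes $-6,-2,2,6$ on four consecutive unit intervals.

The two triangles of $\Delta_0$ have the gradients $(-1,2)$ and $(1,-2)$. The corresponding cells have a point as their component of index $1$, and their components of index $2$ are $(2,1)$ and $(2,0)$ respectively. For $r=1,\dots,4$, the cell of the $r$-th square of $\Delta_2$ has a point as its component of index $0$, and $(12r,0)$ as that of index $1$. If the components of indices $1$ and $2$ of a $2$-cell are segments, then its gradient is $(g,0)$ with $g\ne0$, and its remaining component is a point. So $S(\rho)$ is tight. Its edges have the directions $(1,0)$, $(0,1)$ and $(2,1)$, and so $\delta$ is generic.

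Each of the six translated nonmixed cells contains one lattice point, so $\det\cH_1$ has degree $6$. The rows of the two triangles have no entries in the columns of the four squares. Hence $\det\cH_1$ is a multiple of the determinant of the block of the squares, which is
\[
\det\big(u_{1,(13s-r,0)}\big)_{1\le r,s\le4}.
\]
Its $16$ entries are distinct variables, and so they all occur in $\det\cH_1$.

By Lemma \ref{lem:basis}, the rows of $\cH$ involving $\bfu_1$ are the $\chi^cF_1$ with $c\in\{1,\dots,6\}\times\{1,2\}$, except for $c=(3,2)$ and $c=(4,1)$. These two exponents come from the triangles, where $\sigma=2$. So among the exponents that occur, no four are consecutive on a horizontal line.

Suppose that a minor of $\cH$ equals $\pm\det\cH_1$. It has six columns and involves the $16$ variables. The four variables with a given $s$ occur only in columns with abscissa in $[13s-3,13s+5]$, and these four intervals are disjoint. So for some $s$ the minor has a single column in this interval, and this column contains the four variables. Then the corresponding rows have four consecutive exponents on a horizontal line, a contradiction. We conclude by \eqref{eq:plane}.
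\end{proof}

\subsection{The complexity of deciding the formula}

A \emph{bounded one-counter automaton} has finitely many locations and a counter with values in $\{0,\dots,B\}$. A transition goes from one location to another, requires the counter to lie in a given interval, and adds a given integer to it, provided that the result stays in range. All numbers are written in binary. Fearnley and Jurdzi\'nski proved that deciding whether a given configuration can be reached from the initial one is PSPACE-complete \cite{FJ}.

Number the configurations $2,\dots,N$, location by location, so that each transition translates an interval of integers. Add a vertex $1$, with an arc to the initial configuration and an arc from the target. Discard the loops, and cut $\{1,\dots,N\}$ at the ends of all the intervals involved. In polynomial time we obtain integers
\[
0=n_0<n_1=1<n_2<\dots<n_m=N
\]
and lists $S_1,\dots,S_m$ of nonzero integers of absolute value less than $N$. They describe a graph $G$ on $\{1,\dots,N\}$, with arcs $c\to c+s$ for $n_{r-1}<c\le n_r$ and $s\in S_r$. The target is reachable if and only if the vertex $1$ lies on a cycle of $G$.

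\begin{proof}[Proof of Theorem \ref{thm:hard}]
Given $G$ as above, put $L=2N$, $W=(m+1)L$, $\delta=(\frac12,\frac12)$ and
\begin{align*}
\cA_0&=\{n_0,\dots,n_m\}\times\{0,1\},\qquad \cA_1=\{(0,0),(W,0),(0,1)\},\\
\cA_2&=\big(\{0,L,2L,\dots,W\}\cup\{rL-s\mid 1\le r\le m,\ s\in S_r\}\big)\times\{0\}.
\end{align*}
Let $\rho_0$ be a function of $x$ with slope $3r$ on $[n_{r-1},n_r]$, let $\rho_1=5x+y$, and let $\rho_2$ have slope $3r+1$ on $[rL,(r+1)L]$ for $r=0,\dots,m$. The cells with a two-dimensional component have the gradients $(3r,0)$ and $(5,1)$. Listing their components in order, they are
\begin{align*}
Y_1&=[0,1]^2+(0,0)+(L,0),\\
Y_r&=[n_{r-1},n_r]\times[0,1]+(W,0)+(rL,0),\qquad r=2,\dots,m,\\
X&=(1,1)+\Delta_1+(2L,0).
\end{align*}
If the components of indices $0$ and $2$ of a $2$-cell are segments, then its gradient is $(3r+1,0)$ for some $r$, and its remaining component is a point. So $S(\rho)$ is tight. Its edges have the directions $(1,0)$, $(0,1)$ and $(W,-1)$ with $W$ even, and so $\delta$ is generic.

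We have $\sigma=2$ at all nonmixed points. By Lemma \ref{lem:walk}(4), a nonmixed closed walk has $J$ constant and horizontal labels. The lattice points of $X+\delta$ have height $2$, and $J=\{0\}$ at level $1$. Those of the $Y_r+\delta$ have height $1$, and $J=\{1\}$ at level $1$. So the walk stays in $X+\delta$, in which case it is pinned by $0$, or it stays in the union of the $Y_r+\delta$.

Identify a lattice point $b$ of this union with the integer $c\in\{1,\dots,N\}$ such that $b-a_1(b)-a_2(b)=(c,1)$. A closed walk there that avoids $c=1$ is pinned by the index $1$, and one that visits $c=1$ is not pinned. At level $0$, the arcs leaving $c=1$ end at abscissas at most $W+1$, to the left of the other $Y_r+\delta$. At level $1$, for $c\ne c'$ and $n_{r-1}<c'\le n_r$, there is an arc $c\to c'$ if and only if $(rL+c'-c,0)\in\cA_2$. Since $L=2N$, this means that $c-c'\in S_r$.

Hence the set $\cW^*$ in \eqref{eq:unpinned} consists of the reversed closed walks of $G$ that visit $1$, all of level $1$. Their arcs have the weights $-u_{2,(rL-s,0)}/u_{2,(rL,0)}$, and no variable occurs both in a numerator and in a denominator. As in the proof of Theorem \ref{thm:class}(3), the sum $Z(\cW^*)$ has no cancellation. Thus \eqref{eq:CE} holds if and only if $1$ lies on no cycle of $G$. Since PSPACE is closed under complement, the problem is PSPACE-hard.

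For the upper bound, we have to test whether $\det\cE=\det\cH_1$. Pad both matrices with an identity block, so that they are indexed by the $R$ lattice points of a box containing $\Delta+\delta$. The number $R$ is at most exponential in the size of the input, and each entry can be computed in polynomial time by linear programming. Both determinants have degree at most $R$, and the number of variables is bounded by the size of the input. So it suffices to compare them at the points with all coordinates in $\{0,\dots,R\}$, which can be enumerated in polynomial space. Each bit of an integer determinant can be computed in space polylogarithmic in the bit size of the matrix \cite{Ber,Bor}. This is polynomial in the size of the input, which completes the proof.
\end{proof}

\end{document}
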